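\documentclass[12pt]{article}
\usepackage{theorem,amsmath,amssymb}
\advance\textheight2.7cm \advance\topmargin-2.0cm
\advance\textwidth2.6cm
\advance\evensidemargin-1.6cm \advance\oddsidemargin-1.6cm

\theoremstyle{change}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{prop}[thm]{Proposition.}
\theorembodyfont{\rmfamily}
\newtheorem{dfn}[thm]{Definition.}
\newtheorem{expls}[thm]{Examples.}
\newtheorem{rems}[thm]{Remarks.}
\newenvironment{proof}{{\it Proof. }}{\hfill$\Box$\vspace{0.4cm}}

\def\tr{\mathop{\rm tr}}
\def\Rz{\mathbb{R}}
\def\Cz{\mathbb{C}}
\def\eps{\varepsilon}
\def\ol{\overline}

\begin{document}

\begin{center}
{\LARGE\bf On extensivity as the foundation\\[2mm] of thermodynamics}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

{\bf Abstract.}
The laws of equilibrium thermodynamics follow from the postulate that the
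entropy operator is a linear combination of the extensive quantities.
This paper derives that postulate from the extensivity of their values.

Suppose that a state is assigned, in a basis-independent way, to every
finite quantum system with $k$ extensive quantities, which need not
commute. Suppose that the values of these quantities and of the entropy
add under composition, and are unchanged to leading order by couplings of
subextensive norm. Then all assigned states are generalized Gibbs states,
with one common and finite set of intensive variables. The converse also
holds.

Extensivity constrains only $k+1$ numbers per system. Statistical
independence, passivity, maximal entropy, full rank and the existence of a
temperature are not assumed. A second theorem gives the corresponding
characterization when extensivity holds only in the thermodynamic limit.

\vspace{0.4cm}
\begin{flushleft}
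{\bf Keywords}: additivity, equivalence of ensembles, extensivity,
Gibbs state, heat bath, large deviations, noncommuting extensive
quantities, weak coupling, zeroth law of thermodynamics
\end{flushleft}

\tableofcontents

\section{Introduction}\label{s.intro}

A foundation of thermodynamics should assume as little as possible about
the form of equilibrium states. {\sc Neumaier} \cite{Neu} obtains the
equation of state, the Maxwell relations, the stability conditions, and
the first and second law from one assumption, which he takes as the
zeroth law \cite[Definition 7.1]{Neu}: the entropy operator
$S=-\log\rho$ of a thermal state is a linear combination of the extensive
quantities. His motivation is that $S$ should be extensive, and that an
extensive function of extensive quantities should be linear in them.

This motivation falls short of a derivation, for two reasons. First,
additivity of the {\em operator} $S$ already means that uncoupled systems
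are statistically independent. Phenomenological thermodynamics asserts
only that certain {\em values} are additive. Second, the inference to
linearity fails for noncommuting quantities, since $i[X_1,X_2]$ adds under
composition exactly as $X_1$ and $X_2$ do.

In the present paper, the assumption becomes a theorem. We consider an
arbitrary basis-independent rule that assigns a density matrix $\rho_X$ to
every $k$-tuple $X$ of Hermitian matrices. We require only that the
numbers $\tr\rho_XX_j$ and $-\tr\rho_X\log\rho_X$ are extensive, for
uncoupled and for weakly coupled systems (Definition \ref{d.ext}).
Theorem \ref{t.zeroth} says that this holds if and only if there is a
single vector $\theta\in\Rz^k$ such that
\[
\rho_X=e^{\theta\cdot X}/\tr e^{\theta\cdot X}
\quad\mbox{for all systems }X.
\]
The exponential form, the independence of uncoupled systems, the equality
of the intensive variables of different systems, and the exclusion of
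absolute zero are thus all consequences of extensivity.

\bigskip
There are many other derivations of the Gibbs form. The textbook argument
({\sc Landau \& Lifshitz} \cite[\S4]{LanL}) starts from statistical
independence. The closest rigorous result is due to
{\sc Sandomirskiy \& Tamuz} \cite{SanT}, who characterize exponential
tilts as the support-preserving maps on distributions that commute with
convolution. They treat one classical energy, and assume that its whole
distribution in a compound system is that of a sum of independent
variables. We assume additivity of the means and the entropy only, and we
allow any number of noncommuting quantities. On the other hand, they need
no hypothesis about coupling, so neither theorem contains the other.
Example \ref{ex.needed}(i) shows that for noncommuting quantities some
hypothesis beyond independence and continuity is unavoidable.

A second group of derivations starts from a form of the second law:
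passivity in {\sc Lenard} \cite{Len} and {\sc Pusz \& Woronowicz}
\cite{PusW}. Noncommuting quantities are treated, by microcanonical,
maximum entropy and passivity arguments, in {\sc Yunger Halpern} et al.\
\cite{YunFOW}, {\sc Guryanova} et al.\ \cite{GurPSSS} and
{\sc Lostaglio} et al.\ \cite{LosJR}. Dynamical stability is the starting
point of {\sc Frigerio} et al.\ \cite{FriGV} and {\sc Blakaj} et al.\
\cite{BlaCKMW}, and {\sc Gao} et al.\ \cite{GaoGR} start from the first
law. Our hypotheses involve no notion of work, no dynamics and no extremal
principle. To the best of our knowledge, it has not been shown before that
extensivity of the values suffices, even for one classical energy.

\bigskip
The proof rests on the following observation. A two-level system has no
freedom to be nonthermal, and every commuting system is, up to a weak
coupling, a {\em part} of a heat bath made of two-level systems. The
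relative entropy with respect to a Gibbs state is nonnegative and, by
extensivity, additive. If it vanishes for the bath, it must therefore
vanish for the part.

Two tools come from earlier work. Sums of independent variables were
compared by means of their generating functions by
{\sc Aubrun \& Nechita} \cite{AubN} and {\sc Fritz} \cite{Fri}, and
{\sc Mu} et al.\ \cite{MuPST} applied such comparisons to additive
statistics. Our Proposition \ref{p.match} is a two-sided version of this
idea. The passage from commuting to noncommuting quantities uses a theorem
of {\sc Ogata} \cite{Oga}, which served a similar purpose in
\cite{YunFOW}.

Section \ref{s.ens} defines ensembles and their extensivity.
Section \ref{s.bath} splits heat baths into parts, and
Section \ref{s.int} uses this to construct the intensive variables.
Section \ref{s.zeroth} proves the zeroth law and shows that its hypotheses
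cannot be omitted. Section \ref{s.laws} collects the other laws.
Section \ref{s.limit} treats ensembles, such as microcanonical ones, that
are extensive only in the thermodynamic limit. Appendix \ref{s.lemmas}
proves two auxiliary results.

All systems are finite-dimensional, apart from the oscillators in
Proposition \ref{p.pos}. This is also the range in which the proofs in
\cite{Neu} are complete. The Boltzmann constant is set to one.

\section{Ensembles and their values}\label{s.ens}

The number $k\ge1$ of extensive quantities is fixed throughout. In global
equilibrium they are the energy, the particle numbers, and the like. For
local or microlocal equilibrium on a finite lattice, one lists the
components of the corresponding fields.

A {\bf system} of dimension $d=\dim X$ is a $k$-tuple $X=(X_1,\dots,X_k)$
of Hermitian $d\times d$ matrices. We write $\|X\|=\max_j\|X_j\|$, using
the operator norm, and $\theta\cdot X=\sum_j\theta_jX_j$. A system is
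{\bf commuting} if its components commute pairwise. It then has $d$ joint
eigenvalues in $\Rz^k$, counted with multiplicity. The {\bf composition}
of $X$ and $Y$ is the system $X\boxplus Y$ with components
\[
X_j\otimes1+1\otimes Y_j,
\]
and $X^{[n]}$ is the composition of $n$ copies of $X$. A
{\bf weakly coupled sequence} for $X$ is a sequence of systems $X_n$ on
$(\Cz^d)^{\otimes n}$ with
\[
\|X_n-X^{[n]}\|=o(n).
\]
We denote by $O_d$ the system of dimension $d$ whose components all
vanish. The {\bf two-level system} $T_u$, for $u\in\Rz^k$, is the diagonal
system with joint eigenvalues $0$ and $u$.

\begin{dfn}\label{d.ext}
An {\bf ensemble} assigns to every system $X$ a density matrix $\rho_X$ of
the same dimension, in such a way that
\begin{equation}\label{e.cov}
\rho_{UXU^*}=U\rho_XU^*\quad\mbox{for all unitary }U.
\end{equation}
Its {\bf values} are $v(X)=(x(X),s(X))\in\Rz^k\times\Rz$, where
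\[
x_j(X):=\tr\rho_XX_j,\qquad s(X):=-\tr\rho_X\log\rho_X.
\]
The ensemble is {\bf extensive} if, for all systems $X$ and $Y$,

\quad(E1)\quad $v(X\boxplus Y)=v(X)+v(Y)$,

\quad(E2)\quad $v(X_n)/n\to v(X)$ for every weakly coupled sequence for $X$.
\end{dfn}

One may think of $\rho_X$ as the state that $X$ takes in a fixed
environment. Condition (\ref{e.cov}) says that this state does not depend
on the basis used to describe $X$. (E1) is the additivity postulated in
phenomenological thermodynamics \cite[Definition 2.1]{Neu}. (E2) is a
precise form of the usual premise that interaction terms of subextensive
size do not affect bulk values.

We do not assume that $\rho_X$ is a marginal of $\rho_{X\boxplus Y}$.
Hence the equality case of the subadditivity of entropy is not available,
and (E1) gives no direct information about correlations.

The {\bf generating functions} and the {\bf Gibbs states} of $X$ are
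\[
F_X(\theta):=\log\tr e^{\theta\cdot X},\qquad
f_X(\theta):=F_X(\theta)-\log\dim X,\qquad
\gamma_\theta(X):=e^{\theta\cdot X-F_X(\theta)}.
\]
Both $F_X$ and $f_X$ are smooth and convex in $\theta$, and additive under
composition. Their gradient is $\tr\gamma_\theta(X)X$, and $f_X(0)=0$.
For systems of equal dimension,
$|F_X(\theta)-F_Y(\theta)|\le\|\theta\cdot X-\theta\cdot Y\|$. Therefore,
\begin{equation}\label{e.Flim}
F_{X_n}(\theta)/n\to F_X(\theta)
\quad\mbox{for every weakly coupled sequence for }X.
\end{equation}
For any map $v=(x,s)$ from systems to $\Rz^k\times\Rz$, we define the
{\bf excess}
\begin{equation}\label{e.excess}
D_\theta(X):=F_X(\theta)-\theta\cdot x(X)-s(X).
\end{equation}
If $v$ consists of the values of an ensemble, the excess is the relative
entropy $\tr\rho_X(\log\rho_X-\log\gamma_\theta(X))$. By Klein's
inequality it is then nonnegative, and vanishes only if
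$\rho_X=\gamma_\theta(X)$.

The main argument uses only a few properties of the values. We isolate
them because they are needed again in Section \ref{s.limit}. Let
$h(p):=-p\log p-(1-p)\log(1-p)$.

\begin{dfn}\label{d.val}
A {\bf value function} is a map $v=(x,s)$ from systems to
$\Rz^k\times\Rz$ with the following properties.

\quad(V1)\quad $v$ is invariant under unitary equivalence and satisfies (E1).

\quad(V2)\quad $v$ satisfies (E2).

\quad(V3)\quad $D_\theta(X)\ge0$ for all $\theta$ and $X$.

\quad(V4)\quad $v(O_d)=(0,\log d)$, and for $u\ne0$,
$v(T_u)=(pu,h(p))$ for some $p\in[0,1]$.
\end{dfn}

For a value function, $D_\theta$ is additive under composition, and
$D_\theta(O_d)=0$.

\begin{prop}\label{p.val}
The values of an extensive ensemble form a value function.
\end{prop}

\begin{proof}
Only (V4) needs an argument. By (\ref{e.cov}), $\rho_X$ commutes with
every unitary that commutes with all $X_j$. Hence $\rho_{O_d}=d^{-1}1$,
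and $\rho_{T_u}$ is diagonal.
\end{proof}

\begin{prop}\label{p.grad}
Let $v$ satisfy (V3).

(i) If $D_\theta(X)=0$ then $x(X)=\nabla f_X(\theta)$.

(ii) Let $Y_n$ be systems such that $f_{Y_n}/n$ converges pointwise to a
differentiable function $f$. If $D_\theta(Y_n)=o(n)$ then
$x(Y_n)/n\to\nabla f(\theta)$.
\end{prop}

\begin{proof}
(i) The function $\eta\mapsto D_\eta(X)$ is minimal at $\theta$.

(ii) For every $\eta$,
\[
0\le D_\eta(Y_n)
=D_\theta(Y_n)+f_{Y_n}(\eta)-f_{Y_n}(\theta)-(\eta-\theta)\cdot x(Y_n).
\]
Hence $\limsup_n\,(\eta-\theta)\cdot x(Y_n)/n\le f(\eta)-f(\theta)$.
Take $\eta=\theta\pm te_j$, where $e_j$ is a coordinate vector, divide by
$t>0$, and let $t\to0$.
\end{proof}

\section{Heat baths and their parts}\label{s.bath}

In this section and the next, $v$ is a fixed value function. We call
$B^{[n]}$, for a commuting system $B$ and large $n$, a {\bf heat bath}.
We show that every splitting of $f_B$ into two smooth convex functions
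comes from a splitting of the bath into two systems, up to a weak
coupling. These systems are usually not compositions of identical copies.

\begin{dfn}\label{d.rep}
A sequence of commuting systems $R_n$ {\bf represents} the function
$f:\Rz^k\to\Rz$ if

(a) $\dim R_n=q^n$ for some integer $q$ independent of $n$,

(b) $f_{R_n}(\theta)/n\to f(\theta)$ for all $\theta$,

(c) $\sup_\theta\,(\theta\cdot y-f(\theta))<\infty$ for every joint
eigenvalue $y$ of every $R_n/n$.
\end{dfn}

Condition (c) excludes outlying eigenvalues, which would spoil estimates
in the operator norm. If $Y$ is commuting then $Y^{[n]}$ represents $f_Y$;
the supremum in (c) is at most $\log\dim Y$.

\begin{thm}\label{t.split}{\bf (Splitting of a heat bath)}\\
Let $B$ be a commuting system. Let $f$ and $g$ be differentiable convex
functions with $f(0)=g(0)=0$ and $f+g=f_B$.

(i) There are sequences representing $f$ and $g$.

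(ii) For any sequences $R_n$ and $R_n'$ representing $f$ and $g$, and for
every $\theta$,
\begin{align}
x(R_n)+x(R_n')&=n\,x(B)+o(n),\label{e.splitx}\\
D_\theta(R_n)+D_\theta(R_n')&=n\,D_\theta(B)+o(n).\label{e.splitD}
\end{align}
\end{thm}

\begin{proof}
(i) is Proposition \ref{p.real}.

(ii) Let $b=\dim B$, $\dim R_n=q^n$ and $\dim R_n'=(q')^n$. To make the
dimensions agree, we put
\[
Y_n:=R_n\boxplus R_n'\boxplus O_{b^n},\qquad
\widetilde B:=B\boxplus O_{qq'}.
\]
The sequence $Y_n$ represents $f+g=f_{\widetilde B}$, and
$\dim Y_n=(\dim\widetilde B)^n$. By Proposition \ref{p.match}, the $Y_n$
are unitarily equivalent to the members of a weakly coupled sequence for
$\widetilde B$. Hence (V1), (V2) and (\ref{e.Flim}) give
\[
v(Y_n)=n\,v(\widetilde B)+o(n),\qquad
D_\theta(Y_n)=n\,D_\theta(\widetilde B)+o(n).
\]
Now use additivity, noting that $x$ and $D_\theta$ vanish on the systems
$O_d$.
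\end{proof}

\begin{cor}\label{c.dom}
Let $Y$ and $B$ be commuting systems such that $f_B-f_Y$ is convex. Then
\[
D_\theta(Y)\le D_\theta(B)\quad\mbox{for all }\theta.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{t.split} with $f=f_Y$, $g=f_B-f_Y$ and $R_n=Y^{[n]}$.
Since $D_\theta(R_n')\ge0$, equation (\ref{e.splitD}) gives
$nD_\theta(Y)\le nD_\theta(B)+o(n)$.
\end{proof}

The Hessian of $f_Y$ is the matrix of response functions of $Y$. Thus a
system whose response is everywhere dominated by that of $B$ is at least
as close to each of its Gibbs states as $B$ is.

\section{The intensive variables}\label{s.int}

We use the two-level systems as thermometers. We first show that each of
them has a finite reading, and then that all readings agree.

\begin{prop}\label{p.finite}
For every $u\ne0$, there is a real number $a(u)$ such that
\[
D_\theta(T_u)=0\quad\mbox{whenever }\theta\cdot u=a(u).
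\]
\end{prop}

\begin{proof}
The systems $T_{u/n}^{[n]}$ have bounded norm, so they form a weakly
coupled sequence for $O_2$. By (V1), (V2) and (V4), $s(T_{u/n})\to\log2$.
Hence there is an $m\ge1$ such that $v(T_{u/m})=(pu/m,h(p))$ with $0<p<1$.
Then
\[
D_\theta(T_{u/m})=\log(1+e^{\theta\cdot u/m})-p\,\theta\cdot u/m-h(p)
\]
vanishes whenever $\theta\cdot u=a(u):=m\log(p/(1-p))$.

Let $B$ be the composition of $m^2$ copies of $T_{u/m}$. The Hessians
satisfy
\begin{equation}\label{e.hess}
\nabla^2f_{T_u}(\eta)=\frac{uu^T}{4\cosh^2(\eta\cdot u/2)}
\le\frac{uu^T}{4\cosh^2(\eta\cdot u/2m)}=\nabla^2f_B(\eta).
\end{equation}
Corollary \ref{c.dom} therefore gives
$0\le D_\theta(T_u)\le m^2D_\theta(T_{u/m})$.
\end{proof}

\begin{prop}\label{p.common}
There is a vector $\theta\in\Rz^k$ such that $D_\theta(T_u)=0$ for all
$u\in\Rz^k$.
\end{prop}

\begin{proof}
For a basis $u_1,\dots,u_k$ of $\Rz^k$, let $\theta$ be the solution of
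the equations $\theta\cdot u_i=a(u_i)$, and put
$B:=T_{u_1}\boxplus\dots\boxplus T_{u_k}$. Then $D_\theta(B)=0$, and by
the first formula in (\ref{e.hess}), the Hessian of $f_B$ is everywhere
positive definite. Every $u\ne0$ belongs to some basis, and $T_0=O_2$.
It therefore suffices to show that a second basis, with corresponding $B'$
and $\theta'$, gives $\theta'=\theta$.

Choose a smooth function $\phi_0$ with compact support that equals
$|\eta|^2$ on an open ball containing $0$, $\theta$ and $\theta'$. Put
$\phi:=c\phi_0$, with $c>0$ so small that the four functions
\[
f_B\pm\phi,\qquad f_{B'}\pm\phi
\]
are convex. This is possible because the Hessians of $f_B$ and $f_{B'}$
are uniformly positive definite on the support of $\phi_0$. All four
functions vanish at $0$.

First we split $f_{B\boxplus B}=(f_B+\phi)+(f_B-\phi)$. By Theorem
\ref{t.split}, there are sequences $R_n^\pm$ representing $f_B\pm\phi$,
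and
\[
D_\theta(R_n^+)+D_\theta(R_n^-)=2nD_\theta(B)+o(n)=o(n).
\]
Both terms are nonnegative, so $D_\theta(R_n^+)=o(n)$. Proposition
\ref{p.grad} gives
\begin{equation}\label{e.plus}
x(R_n^+)/n\to\nabla f_B(\theta)+\nabla\phi(\theta)=x(B)+2c\,\theta.
\end{equation}
The same argument for $B'\boxplus B'$ gives a sequence $Q_n^-$
representing $f_{B'}-\phi$, with
\begin{equation}\label{e.minus}
x(Q_n^-)/n\to\nabla f_{B'}(\theta')-\nabla\phi(\theta')=x(B')-2c\,\theta'.
\end{equation}

Now we recombine the parts. Since
$(f_B+\phi)+(f_{B'}-\phi)=f_{B\boxplus B'}$, equation (\ref{e.splitx})
shows that
\[
\big(x(R_n^+)+x(Q_n^-)\big)/n\to x(B)+x(B').
\]
Comparison with (\ref{e.plus}) and (\ref{e.minus}) gives
$2c(\theta-\theta')=0$.
\end{proof}

To pass to noncommuting systems we need the following result of
{\sc Ogata} \cite[Theorem 1.1]{Oga}, stated in our notation.

\begin{thm}\label{t.ogata}{\bf (Ogata)}\\
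For every system $X$ of dimension $d$, there are commuting systems $Y_n$
on $(\Cz^d)^{\otimes n}$, $n=1,3,5,\dots$, such that
$\|Y_n-X^{[n]}\|=o(n)$.
\end{thm}

\begin{thm}\label{t.val}
For every value function, there is a vector $\theta\in\Rz^k$ such that
$D_\theta(X)=0$ for all systems $X$.
\end{thm}

\begin{proof}
Take $\theta$ from Proposition \ref{p.common}. First let $Y$ be a
commuting system, with joint eigenvalues $u_1,\dots,u_d$. Put
$w_{ij}:=u_j-u_i$, and let $B$ be the composition of the $T_{w_{ij}}$ for
$i<j$ (with $B=O_1$ if $d=1$). Then $D_\theta(B)=0$. For $\eta\in\Rz^k$,
write $p_i:=e^{\eta\cdot u_i-F_Y(\eta)}$. The Hessian of a generating
function of a commuting system is a covariance matrix, so
\[
\nabla^2f_Y(\eta)=\sum_{i<j}p_ip_j\,w_{ij}w_{ij}^T,\qquad
\nabla^2f_B(\eta)=\sum_{i<j}\frac{p_ip_j}{(p_i+p_j)^2}\,w_{ij}w_{ij}^T.
\]
Since $p_i+p_j\le1$, the function $f_B-f_Y$ is convex. By Corollary
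\ref{c.dom} and (V3), $D_\theta(Y)=0$.

Now let $X$ be arbitrary. Take $Y_n$ from Theorem \ref{t.ogata} for odd
$n$, and put $Y_n:=X^{[n]}$ for even $n$. This is a weakly coupled
sequence for $X$, so (V2) and (\ref{e.Flim}) give
$D_\theta(Y_n)/n\to D_\theta(X)$. The terms with odd $n$ vanish by the
first part of the proof. Hence $D_\theta(X)=0$.
\end{proof}

\section{The zeroth law: Extensive ensembles}\label{s.zeroth}

\begin{thm}\label{t.zeroth}{\bf (Zeroth law of thermodynamics)}\\
An ensemble is extensive if and only if there is a vector
$\theta\in\Rz^k$ such that
\begin{equation}\label{e.gibbs}
\rho_X=\frac{e^{\theta\cdot X}}{\tr e^{\theta\cdot X}}
\quad\mbox{for all systems }X.
\end{equation}
The vector $\theta$ is uniquely determined by the ensemble.
\end{thm}

\begin{proof}
Let the ensemble be extensive. By Proposition \ref{p.val} and Theorem
\ref{t.val}, there is a $\theta$ such that the relative entropy of
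$\rho_X$ with respect to $\gamma_\theta(X)$ vanishes for all $X$. This is
(\ref{e.gibbs}). The states of the systems $T_u$ determine $\theta\cdot u$
for all $u$, hence $\theta$.

Conversely, (\ref{e.gibbs}) defines an ensemble with
$\rho_{X\boxplus Y}=\rho_X\otimes\rho_Y$, so (E1) holds. Its excess
$D_\theta$ vanishes identically. For a weakly coupled sequence,
(\ref{e.Flim}) and Proposition \ref{p.grad} give $x(X_n)/n\to x(X)$.
Then $s(X_n)/n\to s(X)$ follows from (\ref{e.excess}).
\end{proof}

\begin{rems}
(i) Write $X_1=H$ for the Hamiltonian. If $\theta_1\ne0$, put
$T:=-1/\theta_1$ and $\alpha_j:=T\theta_j$ for $j\ge2$. Given the volume
$V>0$ of the system, define the pressure by $PV:=TF_X(\theta)$. Then
(\ref{e.gibbs}) says that
\[
S=-\log\rho_X=T^{-1}\Big(H+PV-\sum_{j\ge2}\alpha_jX_j\Big).
\]
This is the form postulated in \cite[Definition 7.1]{Neu}. The case
$\theta_1=0$ is that of infinite temperature.

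(ii) Theorem \ref{t.ogata} was used only in the last step. The rest of the
proof involves only diagonal systems and permutations of their basis
vectors. Hence the theorem also holds in the purely classical setting,
where systems are functions on finite sets, states are probability
vectors, and (\ref{e.cov}) is required for permutations.

(iii) The couplings in (E2) are restricted in norm only. Those used in the
proof act on all copies at once. We do not know whether (E2) for few-body
couplings would suffice.
\end{rems}

None of the hypotheses can simply be omitted.

\begin{expls}\label{ex.needed}
(i) {\bf (Without (E2))} For $k\ge2$, let $\rho_X$ be proportional to
$\exp(i[X_1,X_2])$. This ensemble has full rank, depends analytically on
$X$, and satisfies $\rho_{X\boxplus Y}=\rho_X\otimes\rho_Y$. On commuting
systems it agrees with (\ref{e.gibbs}) for $\theta=0$, but it does not
when $X_1$ and $X_2$ are two different Pauli matrices. Thus even
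independence and analyticity together do not imply the Gibbs form. For
$k=1$, the normalized projector onto the lowest eigenspace satisfies
(\ref{e.cov}) and (E1).

(ii) {\bf (Without (E1))} Let $\rho_X=\gamma_{\theta(X)}(X)$, where
$\theta(X):=\tr X/(d\log d)$ for $d=\dim X>1$. For a weakly coupled
sequence, $\theta(X_n)\to\theta(X)$. Together with (\ref{e.Flim}) and
convexity, this gives (E2), although $\theta(X)$ is not constant.

(iii) {\bf (Without extensivity of the entropy)} For $\theta\ne\theta'$,
the ensemble $\frac12(\gamma_\theta+\gamma_{\theta'})$ satisfies (E1) and
(E2) for the values $x$.

(iv) {\bf (Without extensivity of the energy)} Let $k=1$ and
$\theta'<\theta''<0$. Choose $\theta(X)\in[\theta',\theta'']$ such that
the entropy of $\rho_X:=\gamma_{\theta(X)}(X)$ is the average of the
entropies of $\gamma_{\theta'}(X)$ and $\gamma_{\theta''}(X)$. Then (E1)
and (E2) hold for $s$. But $\theta(T_u)^2$ tends to
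$\frac12(\theta'^2+\theta''^2)$ as $u\to0$, and to $\theta''^2$ as
$u\to\infty$. So there is no common temperature.

(v) {\bf (Without basis independence)} Let $k=1$, and let $\rho_X$ be any
pure state with the same mean energy as $\gamma_\theta(X)$. Then (E1) and
(E2) hold, with $s=0$.
\end{expls}

\section{The other laws}\label{s.laws}

By Theorem \ref{t.zeroth}, the extensive ensembles form a $k$-parameter
family, and the results that \cite{Neu} derives for finite-dimensional
thermal states apply to them. We record the main ones in the variables
$\theta$, which also cover infinite temperature. For a fixed system, write
$\ol X=x(X)$ and $\ol S=s(X)$.

\begin{cor}
On the family of extensive ensembles, the following hold.

(i) Uncoupled systems are independent:
$\rho_{X\boxplus Y}=\rho_X\otimes\rho_Y$.

(ii) {\bf (Maxwell relations and stability)} The matrix
$(\partial\ol X_i/\partial\theta_j)$ is symmetric and positive
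semidefinite.

(iii) {\bf (First law)} $d\ol S=-\theta\cdot d\ol X$.

(iv) {\bf (Second law)} Every other state with the same values $\ol X$ has
entropy smaller than $\ol S$.

(v) {\bf (Third law)} $\rho_X$ is positive definite. In particular,
$\ol S>0$ if $\dim X>1$, and no extensive ensemble is at absolute zero.
\end{cor}

\begin{proof}
(i) and (v) are read off from (\ref{e.gibbs}). (ii) and (iii) follow from
$\ol X=\nabla F_X(\theta)$, $\ol S=F_X(\theta)-\theta\cdot\ol X$ and the
convexity of $F_X$. (iv) is Klein's inequality.
\end{proof}

Finite systems allow either sign of the temperature. Additivity fixes the
sign as soon as oscillators are admitted. Let $A_\eps$ be the system in
which $H=X_1$ has the simple eigenvalues $0,\eps,2\eps,\dots$ and all
other quantities vanish.

\begin{prop}\label{p.pos}
Suppose that an extensive ensemble extends to the oscillators $A_\eps$
($\eps>0$) and their compositions with finite systems, in such a way that
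the value of $H$ remains finite, unitarily invariant and additive. Then
$\theta_1<0$, that is, $0<T<\infty$.
\end{prop}

\begin{proof}
Separating even and odd levels shows that $A_\eps$ is unitarily equivalent
to $T_{\eps e_1}\boxplus A_{2\eps}$. Iterating this and dropping the
nonnegative energy of the last oscillator, we find for every $m$ that
\[
x_1(A_1)\ge\sum_{j=0}^{m-1}\frac{2^j}{1+e^{-2^j\theta_1}}.
\]
The right hand side is bounded in $m$ only if $\theta_1<0$.
\end{proof}

\section{Extensivity in the thermodynamic limit}\label{s.limit}

Exact additivity may seem too much to ask of small systems. Microcanonical
ensembles, for example, have finite-size corrections. We now drop all
requirements on small systems except (\ref{e.cov}). In exchange, we ask
that baths of two-level systems have definite macroscopic values.

\begin{dfn}
An ensemble with values $v$ is {\bf macroscopically extensive} if there is
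a map $v_\infty=(x_\infty,s_\infty)$, additive under composition, such that
\[
v(X_n)/n\to v_\infty(X)
\]
for every system $X$ and every weakly coupled sequence for $X$. It is
{\bf sharp} if, for every $u\ne0$, the fraction of excited copies in the
state of $T_u^{[n]}$ has a variance tending to zero.
\end{dfn}

\begin{thm}\label{t.macro}
An ensemble is macroscopically extensive and sharp if and only if there is
a vector $\theta\in\Rz^k$ such that
\begin{equation}\label{e.equiv}
\tr\rho_{X_n}\big(\log\rho_{X_n}-\log\gamma_\theta(X_n)\big)=o(n)
\end{equation}
for every system $X$ and every weakly coupled sequence for $X$. In this
case, $v_\infty(X)$ consists of the values of $\gamma_\theta(X)$, and the
state of a single copy in $X^{[n]}$ converges to $\gamma_\theta(X)$.
\end{thm}

\begin{proof}
We begin with a formula valid in any ensemble. Let $u\ne0$. By
(\ref{e.cov}), the state of $T_u^{[n]}$ is a mixture of the uniform states
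on its $n+1$ joint eigenspaces. Let $t_n$ be the fraction of excited
copies, regarded as a random variable with the weights of this mixture,
and let $\mathbb E$ denote the expectation. Since
$\log\binom nr=nh(r/n)+O(\log n)$ uniformly in $r$,
\begin{equation}\label{e.bath}
v(T_u^{[n]})/n=\big(u\,\mathbb E\,t_n,\ \mathbb E\,h(t_n)\big)+o(1).
\end{equation}

Suppose that the ensemble is macroscopically extensive and sharp. We check
that $v_\infty$ is a value function. Properties (V1), (V3) and
$v_\infty(O_d)=(0,\log d)$ follow from the definition and from
$v_\infty(X)=\lim v(X^{[n]})/n$. By (\ref{e.bath}), $\mathbb E\,t_n$
converges to some $p$. Sharpness then gives $v_\infty(T_u)=(pu,h(p))$,
which completes (V4).

For (V2), let $X_n$ be a weakly coupled sequence for $X$. Choose integers
$m_n$ so large that $N_n:=nm_n$ is strictly increasing and
\[
\big|v(X_n^{[m_n]})/m_n-v_\infty(X_n)\big|\le1.
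\]
We have $\|X_n^{[m_n]}-X^{[N_n]}\|\le m_n\|X_n-X^{[n]}\|=o(N_n)$. Hence
the systems $X_n^{[m_n]}$, completed by $X^{[N]}$ at all other indices
$N$, form a weakly coupled sequence for $X$. Thus
$v(X_n^{[m_n]})/N_n\to v_\infty(X)$, and therefore
$v_\infty(X_n)/n\to v_\infty(X)$.

Theorem \ref{t.val} now provides a $\theta$ with
$F_X(\theta)=\theta\cdot x_\infty(X)+s_\infty(X)$ for all $X$. Together
with (\ref{e.Flim}), this is (\ref{e.equiv}).

Conversely, assume (\ref{e.equiv}). By Proposition \ref{p.grad}(ii),
(\ref{e.Flim}) and (\ref{e.excess}), $v(X_n)/n$ converges to the values of
$\gamma_\theta(X)$, and these are additive. For $X=T_u$, equation
(\ref{e.bath}) then gives $\mathbb E\,t_n\to p$ and
$\mathbb E\,h(t_n)\to h(p)$ for some $p$. Since $h''\le-4$,
\[
2\,{\rm Var}\,t_n\le h(\mathbb E\,t_n)-\mathbb E\,h(t_n)\to0,
\]
so the ensemble is sharp.

Finally, (\ref{e.cov}) implies that $\rho_{X^{[n]}}$ is invariant under
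permutations of the copies. All copies therefore have the same state
$\sigma_n$. By the subadditivity of entropy,
\[
n\tr\sigma_n\big(\log\sigma_n-\log\gamma_\theta(X)\big)
\le D_\theta(X^{[n]})=o(n).
\]
Hence $\sigma_n\to\gamma_\theta(X)$.
\end{proof}

Thus every sharp and macroscopically extensive ensemble is equivalent to a
single Gibbs ensemble. Sharpness has to be checked only for two-level
systems.

\begin{expls}
(i) Fix $\theta$. Among the intervals $[l,l+1)$ with integer $l$, take the
lowest one for which the spectral projector $\Pi$ of $\theta\cdot X$ has
maximal weight in $\gamma_\theta(X)$. Put $\rho_X:=\Pi/\tr\Pi$. At most
$M:=2\|\theta\cdot X\|+2$ intervals have positive weight, so
\[
M^{-1}\le e^{l+1-F_X(\theta)}\tr\Pi.
\]
Hence $D_\theta(X)\le F_X(\theta)-l-\log\tr\Pi\le1+\log M$. This
microcanonical ensemble therefore satisfies (\ref{e.equiv}).

(ii) The mixture in Example \ref{ex.needed}(iii) is macroscopically
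extensive, since its entropy differs from the average of the two Gibbs
entropies by at most $\log2$. It is not sharp. So sharpness cannot be
omitted from Theorem \ref{t.macro}.
\end{expls}

\appendix

\section{Appendix: Two mathematical lemmas}\label{s.lemmas}

The following results concern joint spectra only. No ensemble or value
function enters.

\begin{prop}\label{p.real}
Let $B$ be a commuting system of dimension $b$. Let $f$ and $g$ be
differentiable convex functions with $f(0)=g(0)=0$ and $f+g=f_B$. Then
there is a sequence representing $f$.
\end{prop}

\begin{proof}
Let $\eta_1=0,\eta_2,\eta_3,\dots$ be dense in $\Rz^k$, and put
\[
y_i:=\nabla f(\eta_i),\qquad c_i:=\eta_i\cdot y_i-f(\eta_i).
\]
The functions $\theta\mapsto\theta\cdot y_i-c_i$ are the tangent planes of
$f$ at the $\eta_i$. Since $f$ is convex and its gradient is locally
bounded,
\begin{equation}\label{e.tangent}
f(\theta)=\sup_i\,(\theta\cdot y_i-c_i).
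\end{equation}
Taking $\theta=0$ shows that $c_i\ge0$; moreover, $c_1=0$. The
corresponding numbers for $g$ are also nonnegative. The sum of the two is
$\eta_i\cdot\nabla f_B(\eta_i)-f_B(\eta_i)$, which equals $\log b$ minus
the entropy of $\gamma_{\eta_i}(B)$. Hence $0\le c_i\le\log b$.

Put $q:=2b$. Let $R_n$ be the diagonal system with joint eigenvalues
$ny_1,\dots,ny_n$ and multiplicities
\[
m_i:=\Big\lfloor\frac{q^ne^{-nc_i}}{n}\Big\rfloor\quad(2\le i\le n),
\qquad m_1:=q^n-\sum_{i=2}^nm_i.
\]
Its dimension is $q^n$. We have $q^ne^{-nc_i}/n\ge2^n/n\ge1$ and
$m_1\ge q^n/n$, so
\[
\frac{e^{-nc_i}}{2n}\le\frac{m_i}{q^n}\le e^{-nc_i}\quad(1\le i\le n).
\]
Therefore
\[
\Big|f_{R_n}(\theta)-n\max_{i\le n}\,(\theta\cdot y_i-c_i)\Big|\le\log(2n).
\]
Conditions (b) and (c) of Definition \ref{d.rep} now follow from
(\ref{e.tangent}).
\end{proof}

We use the G\"artner--Ellis theorem in the following form
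({\sc Dembo \& Zeitouni} \cite[Theorem 2.3.6]{DemZ}). Let $P_n$ be
probability measures on $\Rz^k$ such that
$n^{-1}\log\int e^{n\theta\cdot y}dP_n(y)$ converges for every $\theta$ to
$f(\theta)$, where $f$ is finite and differentiable on $\Rz^k$. Put
$I(y):=\sup_\theta(\theta\cdot y-f(\theta))$. Then, for closed $C$ and
open $G$,
\begin{equation}\label{e.ldp}
\limsup_n\frac{\log P_n(C)}n\le-\inf_CI,\qquad
\liminf_n\frac{\log P_n(G)}n\ge-\inf_GI.
\end{equation}

\begin{prop}\label{p.match}
Let $B$ be a commuting system of dimension $b$. If $Y_n$ represents $f_B$
and $\dim Y_n=b^n$, then there are unitary matrices $U_n$ such that
\[
\|U_nY_nU_n^*-B^{[n]}\|=o(n).
\]
\end{prop}

\begin{proof}
Let $K$ be the convex hull of the joint eigenvalues of $B$, and put
$I(y):=\sup_\theta(\theta\cdot y-f_B(\theta))$. This function is convex,
lower semicontinuous and nonnegative. From
\[
f_B(\theta)\le\max_{z\in K}\theta\cdot z\le f_B(\theta)+\log b
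\]
we see that $I\le\log b$ on $K$ and $I=\infty$ outside $K$. Moreover,
$I(y)=0$ if and only if $y$ is a subgradient of $f_B$ at $0$, that is,
$y=y_0:=\nabla f_B(0)$. The point $y_0$ lies in $K$.

Let $\mu_n$ and $\nu_n$ be the normalized counting measures of the joint
eigenvalues of $Y_n/n$ and $B^{[n]}/n$. Both sequences satisfy
(\ref{e.ldp}) with this $I$. All these measures are supported in $K$; for
$\mu_n$, this is condition (c) of Definition \ref{d.rep}. Fix $\eps>0$,
and write $C^\eps$ for the open Euclidean $\eps$-neighborhood of a set
$C$.

{\it Step 1.} Let $C\subseteq K$ be nonempty and compact, with
$y_0\notin C$. We claim that, for all large $n$,
\begin{equation}\label{e.away}
\mu_n(C)\le\nu_n(C^\eps),\qquad\nu_n(C)\le\mu_n(C^\eps).
\end{equation}
Indeed, $I$ attains its minimum on $C$ at some point $y$, and
$0<I(y)<\infty$. For small $t>0$, the point $y':=(1-t)y+ty_0$ lies in
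$C^\eps$, and $I(y')\le(1-t)I(y)$. Thus $\inf_{C^\eps}I<\inf_CI$, and
(\ref{e.away}) follows from (\ref{e.ldp}).

{\it Step 2.} For every nonempty compact $A\subseteq K$ and all large $n$,
\begin{equation}\label{e.hall}
\mu_n(A)\le\nu_n(A^{2\eps}).
\end{equation}
If $y_0\notin A$, this follows from Step 1. If $y_0\in A$, the compact set
$C:=K\setminus A^{2\eps}$ does not contain $y_0$. If $C$ is empty, the
right hand side of (\ref{e.hall}) equals one. Otherwise, $C^\eps$ is
disjoint from $A$, and Step 1 gives
\[
1-\nu_n(A^{2\eps})=\nu_n(C)\le\mu_n(C^\eps)\le1-\mu_n(A).
\]

{\it Step 3.} Cover $K$ by finitely many nonempty compact subsets of
diameter at most $\eps$, called cells. There are only finitely many unions
$A$ of cells, so for all large $n$, (\ref{e.hall}) holds for all of them
simultaneously.

Choose orthonormal bases of joint eigenvectors of $Y_n/n$ and of
$B^{[n]}/n$. Call a vector of the first basis adjacent to a vector of the
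second if their joint eigenvalues have distance less than $3\eps$. Given a
nonempty set ${\cal A}$ of vectors of the first basis, let $A$ be the union
of the cells containing the joint eigenvalue of some member of ${\cal A}$.
Every vector of the second basis whose joint eigenvalue lies in
$A^{2\eps}$ is adjacent to a member of ${\cal A}$. Hence the number of
neighbors of ${\cal A}$ is at least
\[
b^n\nu_n(A^{2\eps})\ge b^n\mu_n(A)\ge|{\cal A}|.
\]
Both bases have $b^n$ elements. By the marriage theorem of {\sc Hall}
\cite{Hal}, there is a bijection between them that pairs adjacent vectors.
The unitary matrix $U$ defined by this bijection satisfies
$\|UY_nU^*-B^{[n]}\|\le3\eps n$.

Since $\eps>0$ was arbitrary, $\min_U\|UY_nU^*-B^{[n]}\|=o(n)$.
\end{proof}

\end{document}
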